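# Long-lived chaos at arbitrarily low energies in the disordered Klein-Gordon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized excitations of the one-dimensional disordered Klein-Gordon chain can be chaotic at every sufficiently small energy $E$ and every disorder strength. With probability at least $E^{30}$, the finite-time maximum Lyapunov exponent is $E^{1+o(1)}$ and GALI$_2$ decays exponentially, up to times exceeding any prescribed power of $1/E$. Consequently, in ensembles that include small energies, the averaged exponent decays more slowly than every power of time.

## 1 Introduction

Chains of anharmonic oscillators with random parameters are standard models for the competition between disorder and nonlinearity. Their linear modes are Anderson localized [A58], while simulations of the nonlinear disordered Klein-Gordon (DKG) chain show subdiffusive spreading of wave packets [FKS09].

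The numerical evidence that this dynamics is chaotic is reviewed by Skokos [S23]. The averaged finite-time maximum Lyapunov exponent (ftmLE) was found to decay like $t^{-0.25}$ or $t^{-0.3}$, instead of the regular law $t^{-1}$ [SGF13, SMS18]. At lower energies, computations of the alignment index GALI$_2$ revealed "localized chaos", and then a threshold below which all sampled orbits were regular [SS22]. Other numerical and heuristic studies suggest that the probability of chaos vanishes only as a power of the nonlinearity [PF11, ILF11, B12], because of rare resonant spots [B11].

Rigorous work has addressed the stable side of the problem: invariant tori [FSW86], long localization times [CSZ21, DHP23, MSWZ26], and slow decay of the packet's maximum in a chain without harmonic coupling [DGHH25]. Positive metric entropy has recently been obtained for the two-dimensional standard map [O26, Sl26]. We know of no proof that DKG excitations sustain chaos with a probability polynomial in the energy.

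Here we give such a proof, for the infinite chain and the initial conditions used in the simulations. We show that the disorder can make a cluster of modes follow an Anosov flow, namely that of the triple linkage [TW84, HM03]. The idea of replacing the linkage's constraint by a potential appears in Kuznetsov's numerical work [K17]. We also use one-frequency averaging [N84, GL02] and Lewowicz's quadratic forms [L80]. What is new is the realization of this mechanism in the DKG chain, with control of its probability and of the full tangent dynamics.

## 2 Rigorous study of the chaotic behavior of the one-dimensional disordered Klein-Gordon lattice

The Hamiltonian is
$$H=\sum_{i\in\mathbb Z}\Big[\frac{p_i^2}2+\frac{\epsilon_i}2q_i^2+\frac{q_i^4}4+\frac{(q_{i+1}-q_i)^2}{2W}\Big],\tag{1}$$
where $W>0$ and the $\epsilon_i$ are independent and uniform on $[\frac12,\frac32]$. We start from $q(0)=0$, $p(0)=\sqrt{2E}\,b$, with $b$ any finitely supported unit vector. This covers the single-site and block excitations of [S23]. The energy distribution $\xi_i$ is the $i$-th summand of (1) divided by $E$.

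For solutions $w=(\delta q,\delta p)$ and $w'$ of the variational equations, the ftmLE, the deviation vector distribution and GALI$_2$ [SBA07] are
$$\Lambda(t)=\frac1t\ln\frac{\|w(t)\|}{\|w(0)\|},\qquad \xi_i^D=\frac{\delta q_i^2+\delta p_i^2}{\|w\|^2},\qquad \mathrm{GALI}_2=\frac{\|w\wedge w'\|}{\|w\|\,\|w'\|}.$$
The components of $w(0)$ and $w'(0)$ are independent centered Gaussians, of variance $2^{-|i|}$ at site $i$.

**Theorem.** *Fix $W$, $b$, $0<\vartheta\le\frac16$ and $A\ge2$. There are $E_0,K>0$ such that for every $0<E<E_0$ there is a set $\mathcal G_E$ of disorder realizations with*
$$\mathbb P(\mathcal G_E)\ge E^{30}$$
*and the following property. For each realization in $\mathcal G_E$, with probability at least $1-E$ over the deviation vectors, and for all $E^{-1-\vartheta}\le t\le E^{-A}$:*

*(a) $E^{1+\vartheta}\le\Lambda(t)\le C_WE$;*

*(b) $\mathrm{GALI}_2(t)\le\exp(-E^{1+\vartheta}t)$;*

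*(c) $\sum_{|i|>K\ln(1/E)}\big(\xi_i(t)+\xi_i^D(t)\big)\le E^A$.*

Thus localized chaos has no energy threshold on any polynomial time scale. The upper bound in (a) holds for every realization, so the rate is optimal up to $E^\vartheta$. By the ergodic theorem, almost every chain has a positive density of positions at which the excitation behaves in this way.

The exponent 30 does not depend on $A$, and this gives a statement about $t\to\infty$. Let $\langle\cdot\rangle$ be the average over disorder and deviation vector.

**Corollary.** *For every $A$ and all small $E$, we have $\langle\Lambda(t)\rangle\ge E^{32}$ when $E^{-33}\le t\le E^{-A}$. Suppose that $E$ is also drawn at random, independently, with $\mathbb P(e\le E\le2e)\ge e^m$ for some $m$ and all small $e$. Then the full average of $\Lambda(t)$ is at least $t^{-o(1)}$ as $t\to\infty$.*

The hypothesis holds for $E$ uniform on any interval $(0,E_1)$, and for a Maxwellian momentum on one site at any temperature. In these ensembles the average obeys no asymptotic power-law decay, and never crosses over to regular behavior.

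The effect comes from realizations too rare to be sampled, so it does not conflict with the published data. The exponent 30 is surely far from optimal. We do not determine the limit $t\to\infty$ at one fixed energy.

### 2.1 Notation

Rescale $(q,p)$ by $\sqrt E$, so that
$$\ddot q=-\mathcal Lq-Eq^3,\qquad(\mathcal Lq)_i=\epsilon_iq_i+(2q_i-q_{i+1}-q_{i-1})/W.$$
Let $\mathcal L_R$ be the Dirichlet restriction to $[-R,R]$. It has simple eigenvalues $\omega_\nu^2$ and real orthonormal eigenvectors $\phi_\nu$, with $\partial\omega_\nu^2/\partial\epsilon_i=\phi_\nu(i)^2$. We use the localization bound [KS80, AW15]
$$\mathbb E\sum_\nu|\phi_\nu(i)\phi_\nu(i')|\le Ce^{-\gamma|i-i'|},\tag{2}$$
in which $C$ and $\gamma>0$ depend only on $W$.

The symbol $C_*$ denotes absolute exponents. Other constants may depend on all fixed parameters, but not on $E$, $t$ or the realization. We write $\tilde O(a)$ for $O(a\ln^C(1/E))$. For functions on bounded sets, such bounds include any fixed number of derivatives.

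Set $\sigma=E^{\vartheta/6}$ and $\mu=\sigma^4$, so that $E\le\mu^9$. Take $M$ equal to $10A$ plus a large absolute constant, and a fixed integer $n$ with $\mu^n\le E^M$. Put
$$\ell=\lceil\gamma^{-1}(M+40)\ln(1/E)\rceil,\qquad R=(4n+5)\ell.$$
Finally, fix $\eta\in(0,\frac14)$, independent of $E$, so small that $(1-\eta)^{2R}\ge E^{1/4}$. Write $\bar\epsilon=\frac12+\eta$.

In the variables $z_\nu=(\omega_\nu\langle q,\phi_\nu\rangle+\mathrm i\langle p,\phi_\nu\rangle)/\sqrt{2\omega_\nu}$, the Hamiltonian of the box is $H_2+EH_4$, where $H_2=\sum\omega_\nu I_\nu$ and $I_\nu=|z_\nu|^2$. The initial point is $z^0_\nu=\mathrm i\langle b,\phi_\nu\rangle/\sqrt{\omega_\nu}$. The coefficients of $H_4$ are positive multiples of the overlaps $V=\sum_i\phi_{\nu_1}\phi_{\nu_2}\phi_{\nu_3}\phi_{\nu_4}$. The part of $H_4$ that depends only on the actions is
$$Z_1=\frac38\sum_{\nu,\nu'}(2-\delta_{\nu\nu'})\frac{I_\nu I_{\nu'}}{\omega_\nu\omega_{\nu'}}\sum_i\phi_\nu(i)^2\phi_{\nu'}(i)^2.$$
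The *harmonic* of a monomial $z^\alpha\bar z^{\alpha'}$ is $k=\alpha-\alpha'$, and its *divisor* is $k\cdot\omega$. We write $|k|=\sum|k_\nu|$.

### 2.2 A resonant cluster

The cluster consists of 29 modes with distinct frequencies $\omega^*_\nu$. They are built from rationally independent numbers $\omega_0,\alpha_0,\dots,\alpha_3$ as follows, with $j,l\in\{1,2,3\}$.

| Modes | $\omega^*_\nu-\omega_0$ |
|---|---|
| 8 rotors $a_\pm,\ d_j,\ c_j$ | $\pm\alpha_0,\quad\alpha_j,\quad2\alpha_j$ |
| 9 modes of type I, $j<l$ | $\alpha_j+\alpha_l,\quad2\alpha_j-\alpha_l,\quad2\alpha_l-\alpha_j$ |
| 12 modes of type II, $j\le l$ | $\alpha_j+\alpha_l\pm\alpha_0$ |

The rotors will carry the chaos, and the other modes will shape their interaction.

Let $\mathcal M$ be the module of integer relations among the 29 frequencies, and $\mathcal R\subset\mathcal M$ the relations involving only rotors. Identifying modes with basis vectors, the table gives
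$$\mathcal R=\Big\{\sum_j n_j\kappa_j:\ n_j\in\mathbb Z,\ \sum_j n_j\text{ even}\Big\},\qquad\kappa_j=2d_j-c_j-\tfrac12(a_++a_-).$$
We have $|\sum n_j\kappa_j|=|\sum n_j|+3\sum|n_j|$. Up to sign, the only nonzero elements with $|k|\le8$ are therefore
$$k^-_{jl}=\kappa_j-\kappa_l\quad(j<l,\ |k|=6),\qquad k^+_{jl}=\kappa_j+\kappa_l\quad(j\le l,\ |k|=8).$$
Complete the $\kappa_j$ to a basis of $\mathbb R^8$ by vectors $\kappa'_1,\dots,\kappa'_5$.

**Lemma 1.** *There are frequencies as in the table, 29 sites called wells, and a potential $\epsilon^\circ$ with values in $(\frac12,\frac32)$, equal to $\bar\epsilon$ outside a finite set, such that:*

1. *the $\omega_\nu^{*2}$ are eigenvalues of $\mathcal L$, strictly below the minimum of $\epsilon^\circ$ off the wells;*
2. *their Jacobian with respect to the vector $y$ of well values is invertible;*
3. *the Hessian of $Z_1$ in the rotor actions is positive definite;*
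4. *for cluster modes, all $\langle b,\phi_\nu\rangle$ and all overlaps are nonzero.*

*Proof.* Lowering the constant potential $\bar\epsilon$ at one site by $\frac2W\sinh\rho$ creates the eigenvalue $\bar\epsilon-\frac2W(\cosh\rho-1)$, with eigenvector $e^{-\rho|i|}$. Choose $\rho_0>0$ with $\frac2W\sinh\rho_0<\eta$ and $\sum b_ie^{\rho_0i}\ne0$. Take $\omega_0$ near the corresponding frequency and the $\alpha$'s small, so that all the rates $\rho_\nu$ satisfy these two conditions and lie in $[0.9\rho_0,1.1\rho_0]$.

Place the wells at $D,2D,\dots,29D$. As $D\to\infty$, the eigenvalues and eigenvectors approach those of isolated wells. The matrices in 2 and 3 approach positive diagonal matrices, and a small correction of the depths gives 1. To the left and right of all wells, $\phi_\nu$ is a nonzero multiple of $e^{\rho_\nu i}$ and $e^{-\rho_\nu i}$ respectively. In particular $\langle b,\phi_\nu\rangle\ne0$.

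Suppose an overlap $V$ vanishes. First-order perturbation theory gives
$$\frac{\partial V}{\partial\epsilon_i}=-\sum_{m=1}^4\phi_{\nu_m}(i)g_m(i),\qquad(\mathcal L-\omega_{\nu_m}^2)g_m=\prod_{m'\ne m}\phi_{\nu_{m'}},\quad g_m\in\ell^2.$$
Put $\rho=\sum_m\rho_{\nu_m}$. To the right of the wells, $\partial V/\partial\epsilon_i$ is then a combination of the $e^{-2\rho_{\nu_m}i}$, plus
$$\frac W2\sum_m\frac1{\cosh(\rho-\rho_{\nu_m})-\cosh\rho_{\nu_m}}\ \prod_{m'}\phi_{\nu_{m'}}(i).$$
Every denominator is positive, so this is a nonzero multiple of $e^{-\rho i}$. Moreover $\rho>2\rho_\nu$ for all $\nu$. On 30 consecutive sites there, $\nabla V$ is thus outside the span of the eigenvalue gradients.

Vary these sites and the wells, keeping the 29 eigenvalues fixed. On this manifold every vanishing overlap has nonzero differential. A generic nearby point therefore satisfies 1–4. ∎

Let $\epsilon'$ denote the potential on the non-well sites of the box. For a small constant $\varrho$, call it *admissible* if
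$$|\epsilon_i-\epsilon_i^\circ|\le\varrho\ \text{ for }|i|\le1/\varrho,\qquad\epsilon_i\ge\bar\epsilon\ \text{ for }1/\varrho<|i|\le R.$$
This event has probability at least $cE^{1/4}$.

By the min-max principle, at most 29 eigenvalues of $\mathcal L_R$ lie below $\min\epsilon'$. The eigenvectors of Lemma 1, truncated to the box, are approximate eigenvectors of $\mathcal L_R$. Hence, as $\varrho\to0$, the 29 lowest eigenpairs converge to those of the reference potential with the same $y$, uniformly in $\epsilon'$ and $R$.

For small $\varrho$, the cluster frequencies are therefore coordinates for $y$ on a fixed neighborhood of $\omega^*$, with uniformly bounded Jacobian and inverse. A fixed gap separates them from the other frequencies. Let $y^*(\epsilon')$ be the point at which they equal $\omega^*$.

### 2.3 Non-resonance of the remaining modes

We need small-divisor bounds on the null set $y=y^*(\epsilon')$, where unconditional estimates such as those of [DHP23] give no information. As in [K11], we compare gradients of eigenvalues.

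**Lemma 2.** *For each $m$ there are an integer $S$, a nonzero polynomial $\mathcal P$ and constants $c,C>0$ with the following property. Let $\phi_j(i+1)=(v_i-e_j)\phi_j(i)-\phi_j(i-1)$ for $1\le j\le m$, with $v_i,e_j$ in a fixed compact interval. Then, for all real $t_j$,*
$$\max_{1\le i\le S}\Big|\sum_jt_j\phi_j(i)^2\Big|\ge c\Big|\mathcal P(v_1,\dots,v_S)\prod_{j<l}(e_j-e_l)\Big|^C\max_j|t_j|\big(\phi_j(0)^2+\phi_j(1)^2\big).$$

*Proof.* Absorbing $|t_j|$ into $\phi_j$, we may assume $t_j=\pm1$. Take distinct $e_j$ and initial data that are not all zero. Regard $T_r(i)=\sum t_je_j^r\phi_j(i)^2$ as a polynomial in $v$.

The coefficient of $v_i^2v_{i+1}$ in $T_r(i+2)$ is $-2T_{r+1}(i)$. If $T_0(1),\dots,T_0(2m)$ vanished identically, then $T_r(1)=T_r(2)=0$ for all $r<m$. The Vandermonde determinant would then force all the $\phi_j$ to vanish.

So the equations $T_0(i)=0$ confine each successive block of $2m$ variables $v_i$ to a proper algebraic subset. For $S=2m(3m+1)$ they have codimension at least $3m+1$. The $e_j$ and the initial data supply only $3m$ parameters. Hence the set of $v$ for which the equations can hold is semialgebraic of positive codimension, and lies in some hypersurface $\mathcal P=0$.

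Normalize the initial data to the unit sphere. On the resulting compact semialgebraic set, $F=\sum_iT_0(i)^2$ vanishes only where $G=\mathcal P\prod(e_j-e_l)$ does. Łojasiewicz's inequality [BCR98, Cor. 2.6.7] gives $F\ge c|G|^C$. ∎

**Lemma 3.** *For at least half of the admissible $\epsilon'$, called good, the frequencies at $y=y^*(\epsilon')$ satisfy $|k\cdot\omega|\ge R^{-C}$ for all $k\notin\mathcal M$ with $|k|\le2n+2$.*

*Proof.* We condition on admissibility, which gives a product measure with bounded one-site densities. A nonzero polynomial satisfies $\mathbb P(|\mathcal P|<h)\le Ch^c$. With probability $1-o(1)$, we thus have $|\mathcal P|\ge R^{-C}$ on every stretch of $S$ consecutive non-well sites, for all $m\le2n+31$. Here $v_i=W\epsilon_i+2$. We work on this event.

*A sublevel estimate.* Let $F(\epsilon')$ be an integer combination of boundedly many frequencies of sub-boxes, evaluated at $y^*(\epsilon')$. Freeze all coordinates but $\epsilon_i$. Each solution of $F=u$ with $\partial_iF\ne0$ gives a nondegenerate solution of a polynomial system in $\epsilon_i$, $y$ and these frequencies. The system consists of their characteristic equations, the 29 equations $\det(\mathcal L_R-\omega_\nu^{*2})=0$, and $F=u$.

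There are boundedly many unknowns and the degrees are $O(R)$. By Bézout's theorem there are at most $R^C$ such solutions. The area formula now gives
$$\mathbb P\big(|F|\le h,\ \max_i|\partial_iF|\ge R^{-C_1}\big)\le hR^{C+C_1}.\tag{3}$$

*Gradients.* The derivative $\partial_iF$ is a combination of squared eigenvectors at site $i$, with coefficients independent of $i$. The dependence through $y^*$ contributes only cluster eigenvectors. Each normalized eigenvector has size at least $cR^{-1/2}$ somewhere. In a long sub-box, bounded transfer matrices give the same lower bound for its initial data on a nearby stretch without wells.

*Spacing.* Suppose two consecutive non-cluster eigenvalues bound an interval $\mathcal I$ of length at most $h$. Delete any site $i$. By interlacing, $[-R,i-1]$ or $[i+1,R]$ has an eigenvalue in $\mathcal I$. The second alternative holds for $i=-R$ and fails for $i=R$. Hence, for some $i$, both $[-R,i]$ and $[i+1,R]$ have an eigenvalue in $\mathcal I$.

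Let $F$ be the difference of these two frequencies. On the longer sub-box, $\nabla F$ involves just one non-cluster eigenvector. Lemma 2 and the gap give $\max|\partial_iF|\ge R^{-C}$. There are polynomially many choices of $F$, so (3) shows that all spacings exceed $R^{-C}$ with probability $1-o(1)$.

*Conclusion.* If $k$ has a non-cluster component, Lemma 2 now applies to $F=k\cdot\omega$. Then (3) and a union bound give the claim. If $k\notin\mathcal M$ is supported on the cluster, $k\cdot\omega^*$ is a nonzero constant. ∎

### 2.4 Normal form and tuning of the disorder

Fix a good $\epsilon'$. We consider values of $y$ for which
$$\omega_\nu=\omega^{(0)}_\nu+\tilde O(E),\qquad\omega_\nu^{(0)}=\omega^*_\nu+\begin{cases}0&\text{rotors},\\E\mu^{-2}\Delta_\nu&\text{type I},\\E\mu^{-1}\Delta_\nu&\text{type II}.\end{cases}\tag{4}$$
The bounded vector $\Delta\in\mathbb R^{21}$ will be chosen below so that
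$$|k\cdot\Delta|\ge c\quad\text{for }k\in\mathbb Z^{21},\ 0<|k|\le2n+2.\tag{5}$$
Since $y-y^*=O(E\mu^{-2})$, the bounds of Lemma 3 persist. For $k\notin\mathcal R$ with $|k|\le2n+2$, the divisors are of three kinds:

- at least $R^{-C}$, if $k\notin\mathcal M$;
- of order $E\mu^{-2}$, if $k\in\mathcal M$ has a type I component;
- of order $E\mu^{-1}$ otherwise.

Apply successively the time-one flows of polynomials $E^m\chi_m$ of degree $2m+2$, for $m=1,\dots,n$, removing all harmonics outside $\mathcal R$. By induction, the coefficients of $\chi_m$ are sums of products with $m$ inverse divisors, and those of the retained term $Z_m$ have $m-1$. There are $O(R)$ variables, so $E^m\chi_m=\tilde O(\mu^m)$. We obtain a symplectic map $z=\Phi(\zeta)=\zeta+\tilde O(\mu)$ with
$$(H_2+EH_4)\circ\Phi=H_2+\sum_{m=1}^nE^mZ_m+\tilde O(E^M),\qquad E^mZ_m=\tilde O(E\mu^{m-1}).\tag{6}$$
All the $Z_m$ have real coefficients. If $\Pi$ projects onto harmonics in $\mathcal R$, then
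$$Z_2=\tfrac12\Pi\{H_4,\chi_1\},\qquad Z_3=\Pi\big\{\{\tfrac13H_4+\tfrac16Z_1,\chi_1\},\chi_1\big\}.\tag{7}$$
Here $\{z,\bar z\}=-\mathrm i$, and a monomial of $H_4-Z_1$ with divisor $D$ enters $\chi_1$ multiplied by $\mathrm i/D$.

Measure the rotor angles $\varphi$ from those of $z^0$. Every $k\in\mathcal R$ has zero sum, so the resonant monomials are real at $z^0$. For actions within $\tilde O(\mu)$ of their initial values, the angle-dependent part of (6) is
$$E\mu^2\sum C^\pm_{jl}\cos(k^\pm_{jl}\cdot\varphi)+\tilde O(E\mu^3).\tag{8}$$
We now compute the nine coefficients. Overlaps and initial amplitudes of cluster modes may be evaluated at $y^*$.

*Degree six.* The monomial with harmonic $k^-_{jl}$ is $z_{d_j}^2z_{c_l}\bar z_{c_j}\bar z_{d_l}^2$. It arises from pairs $X\bar z_\nu$, $Yz_\nu$ with $X,Y$ cubic. By (7), such a pair contributes $XY/D$, where $D$ is the divisor of $X\bar z_\nu$.

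Among the cubic factors, those with frequency $\omega_0$ plus a combination of the $\alpha$'s have offsets
$$0,\qquad\alpha_j+\alpha_l,\qquad2\alpha_j-\alpha_l,\qquad2\alpha_l-\alpha_j.$$
No mode has offset $0$. So exactly the three type I modes labelled by $jl$ contribute at order $E\mu^2$. The other pairs give $\tilde O(E^2)$.

*Degree eight.* A term of $Z_3$ matters only if both of its divisors have order $E/\mu$. Then all three quartic monomials have harmonics in $\mathcal M$ without type I components.

For the harmonic $k^-_{jl}$, none of these three harmonics is zero. Otherwise the other two would form a pair as above and involve a type I mode. Since $\mathcal M$ has no element with $|k|=2$, only cluster modes occur. These terms give a coefficient $U_{jl}$ that depends continuously on the cluster data and the type II detunings, and on nothing else.

For $k^+_{jl}$ the monomial is $z_{d_j}^2z_{d_l}^2\bar z_{c_j}\bar z_{c_l}\bar z_{a_+}\bar z_{a_-}$. The two brackets join three quartic monomials into a chain. Each end consists of a cubic factor and one contracted mode. That mode is of type II, since $\mathcal R$ has no element with $0<|k|\le4$. By the table, the two cubic factors have the form $z_dz_{d'}\bar z_{a_\pm}$.

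Let $T$ be the product of the three monomials with the contracted variables deleted. Let $D_1,D_3$ be the end divisors and $D_2=-D_1-D_3+\tilde O(E)$ the middle one. The four possible orders of bracketing give
$$\frac T3\Big(\frac2{D_1D_3}-\frac1{D_1D_2}-\frac1{D_2D_3}\Big)=\frac T{D_1D_3}\big(1+\tilde O(\mu)\big).$$

Writing $\Delta^\pm_{jl}$ for the type II detunings, we conclude that
$$C^-_{jl}=\sum_{\nu\text{ of type I for }jl}\frac{g_\nu}{\Delta_\nu}+U_{jl},\qquad C^+_{jl}=\frac{g_{jl}}{\Delta^+_{jl}\Delta^-_{jl}}+\frac{g'_{jl}}{\Delta^+_{jj}\Delta^-_{ll}}+\frac{g''_{jl}}{\Delta^-_{jj}\Delta^+_{ll}}.\tag{9}$$
The last two terms are absent if $j=l$. The real numbers $g_\nu$ and $g_{jl}$ are nonzero by Lemma 1.

*Choice of $\Delta$.* We require $C^+_{jj}=-\frac12$, and $C^\pm_{jl}=\mp1$ for $j<l$. With $\theta_j=\kappa_j\cdot\varphi$, the sum in (8) then equals $f(\theta)^2-\frac32$, where
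$$f(\theta)=\sin\theta_1+\sin\theta_2+\sin\theta_3.$$

First solve these equations for the potential $\epsilon^\circ$, in three stages.

1. Each pair $\Delta^\pm_{jj}$ ranges over a hyperbola.
2. The last two terms of $C^+_{jl}$ are then multiples of $\Delta^+_{ll}/\Delta^+_{jj}$ and of its inverse. Generically their sum differs from $-1$, so each pair $\Delta^\pm_{jl}$ also ranges over a hyperbola.
3. Each type I triple ranges over a surface $\sum g_\nu/\Delta_\nu=\text{const}$.

In each group, one detuning is a non-affine rational function of the others. A generic solution therefore has rationally independent entries. For admissible $\epsilon'$, keep the free detunings fixed and solve for the other nine. By continuity, (5) holds if $\varrho$ is small.

*Choice of the initial velocity.* The matrix $B_{jl}=\langle\kappa_j,Z_1''\kappa_l\rangle$, evaluated at $y^*$, is positive definite. Let $v$ be the positive multiple of $(1,-1,0)$ of unit length in the metric $B^{-1}$. It is tangent to $\{f=0\}$ at $\theta=0$.

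Let $Z_2^0$ be the zero harmonic of $Z_2$. Let $\Gamma$ be the gradient of $Z_1+EZ_2^0$ in the rotor actions, at the actions of the point $z^0-E\{z,\chi_1\}(z^0)$. The zero harmonic of (6) then has rotor frequencies $\omega+E\Gamma+\tilde O(E\mu^2)$ at $\zeta(0)$.

If $y$ changes by $\tilde O(E)$, the eigenvectors change by $\tilde O(E)$, by the spacing bound. Each ratio $E/(k\cdot\omega)$ changes by $\tilde O(\mu^2)$. Hence $\Gamma=\Gamma^{(0)}+\tilde O(\mu^2)$ throughout (4), where $\Gamma^{(0)}$ is the value at $\omega^{(0)}$. We impose
$$\begin{aligned}&|\omega_\nu-\omega^{(0)}_\nu|\le E&&\text{for the 21 modes of types I and II},\\&|\kappa'_l\cdot(\omega-\omega^*)|\le E&&\text{for }l=1,\dots,5,\\&|\kappa_j\cdot(\omega+E\Gamma^{(0)})-E\mu\sigma v_j|\le E\mu\sigma^2&&\text{for }j=1,2,3.\end{aligned}\tag{10}$$
These conditions imply (4), and define a set of $y$ of volume at least $cE^{29+3\vartheta}$.

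Let $i_\nu$ be a point where $|\phi_\nu|$ is maximal. By (2), outside an event of probability $\tilde O(E^{40})$,
$$|\phi_\nu(i)|\le\sqrt{2R+1}\,E^M\quad\text{whenever }|i-i_\nu|\ge\ell.\tag{11}$$
Define $\mathcal G_E$ by requiring that $\epsilon'$ is good and that (10) and (11) hold. Then, for small $E$,
$$\mathbb P(\mathcal G_E)\ge cE^{1/4+29+3\vartheta}-\tilde O(E^{40})\ge E^{30}.$$
From now on the realization lies in $\mathcal G_E$ and $0\le t\le E^{-A}$.

### 2.5 Confinement of the orbit

*The infinite lattice.* Let $J$ be the set of modes with $|i_\nu|\le R-\ell$. Split the state into its component $z$ in their span and an orthogonal component $X^\perp$. We measure $X^\perp$ by the harmonic energy norm, which is equivalent to the Euclidean one.

By (11), the linear coupling between the two components is $\tilde O(E^M)$. Also, unit vectors in the orthogonal space are $\tilde O(E^M)$ on $|i|\le R-2\ell$. Suppose that
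$$\|X^\perp\|\le E^{M/2},\qquad|q_i^J|\le E^{M/2}\quad\text{for }|i|>R-2\ell.\tag{12}$$
Then the quartic coupling also has gradient and Hessian $\tilde O(E^M)$. Up to errors of this size in the vector field and its derivative, $X^\perp$ evolves linearly and isometrically, and $z$ follows $H_2+EH_4$ restricted to $J$.

Within the same error, delete the monomials containing two centers $i_\nu$ more than $2\ell$ apart. Perform the normal form (6) for this truncated Hamiltonian. The coefficients (9) are unchanged, and $\Gamma$ changes by $\tilde O(E^M)$. The Taylor polynomials of $\Phi^{\pm1}$ of degree $2n+1$ now couple only centers within distance $2n\ell$, and their remainders are $\tilde O(E^M)$.

It follows that $\zeta_\nu(0)=\tilde O(E^M)$ for $|i_\nu|>(2n+2)\ell$. The normal form only rotates the non-rotor variables, so their moduli change by $\tilde O(E^{M-A})$. Therefore $z_\nu(t)=\tilde O(E^{M-A})$ for $|i_\nu|>(4n+2)\ell=R-3\ell$. Likewise $\|X^\perp\|=\tilde O(E^{M-A})$.

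These bounds improve (12), which thus holds on the whole time interval. This proves the energy part of (c), for any $K$ with $K\ln(1/E)>R+1$.

*The rotors.* In the variables $\zeta$, write the rotor actions as
$$I=I(0)+\mu\sum_jP_j\kappa_j+\sum_lK_l\kappa'_l,$$
and put $\psi_l=\kappa'_l\cdot\varphi$. We lift the angles continuously along the orbit and regard $\theta$ as a point of $\mathbb T^3$.

Let $\mathcal K$ collect the $K_l$ and the non-rotor increments $I_\nu-I_\nu(0)$. The normal form depends only on $(P,\theta,\mathcal K)$ and conserves $\mathcal K$. Along the true orbit, $\mathcal K=\tilde O(E^{M-A})$.

At $\mathcal K=0$, in the time $E\mu t$, equations (8) and (10) give the Hamiltonian
$$\hat v\cdot P+\tfrac12\langle P,BP\rangle+f(\theta)^2+\tilde O(\mu),\qquad\hat v=\sigma v+O(\sigma^2).$$
A translation of $P$ removes the linear term. After it, $BP(0)=\hat v$ and $\theta(0)=\tilde O(\mu)$.

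The set $\Sigma=\{f=0\}\subset\mathbb T^3$ is a smooth closed surface, since $f$ is an odd integer at each critical point. Give it the metric induced by $B^{-1}$. At signed distance $d$ from $x\in\Sigma$, we have $f^2=\frac12\Omega(x)^2d^2+O(d^3)$ with $\Omega>0$.

Use the coordinates $(x,\sqrt\Omega\,d)$ and their conjugate momenta. Write $\sqrt\Omega\,d=\sigma r$, and write the momenta as $(\sigma p_x,\sigma p_r)$. The Hamiltonian and the Poisson bracket become
$$G=\tfrac12|p_x|^2+\Omega(x)N+\sigma G_1,\qquad N=\tfrac12(r^2+p_r^2),\qquad\{\,,\}_{r,p_r}+\sigma\{\,,\}_{x,p_x}.$$
Since $\mu=\sigma^4$, every fixed derivative of $G_1$ is uniformly bounded on bounded sets.

We now average over the rotation of $(r,p_r)$. Suppose the non-invariant terms are contained in $\sigma^mF$, and let $\bar F$ be the rotational average of $F$. The equation $\Omega\{N,\chi\}_{r,p_r}=\bar F-F$ is solved by a weighted average of $F$ over rotations. So $\chi$ is smooth, also at $N=0$. The time-one flow of $\sigma^m\chi$ leaves non-invariant terms of order $\sigma^{m+1}$.

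After finitely many steps, a change of variables of size $O(\sigma)$ gives
$$G=\bar G+O(E^M),\qquad\bar G=\tfrac12|p_x|^2+\Omega(x)N+\sigma\bar G_1(x,p_x,N).\tag{13}$$
We have used Whitney's theorem that a smooth even function is a smooth function of the square of its argument.

Along the true orbit, the time derivatives of $N$ and $\bar G$ are $O(E^{M-A-C_*})$. Initially $(r,p_r)=O(\sigma)$ and $|p_x|=1+O(\sigma)$. Hence, on the whole time interval,
$$N=O(\sigma^2),\qquad|p_x|=1+O(\sigma).\tag{14}$$
In the slow time $\tau=E\sigma^5t$, the vector field for $(x,p_x)$ is therefore $O(\sigma)$-close in $C^1$ to the geodesic field of $\Sigma$.

### 2.6 Evolution of the deviation vectors

*Hyperbolicity.* Put $s_j=\sin\theta_j$. For any flat ambient metric, the Gaussian curvature of $\Sigma$ has the sign of
$$\langle\nabla f,\operatorname{adj}(f'')\nabla f\rangle=\sum_{\rm cyclic}(1-s_1^2)s_2s_3=-\tfrac12\sum_js_j^2,$$
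where we used $\sum s_j=0$. It is negative except at eight points.

A closed surface of nonpositive curvature, on which every geodesic meets negative curvature, has an Anosov geodesic flow [E73]. Thus, along the unit level in $T^*\Sigma$, tangent vectors split invariantly as $u=u^++u^0$. The line containing $u^+$ expands exponentially, and $u^0$ grows at most linearly in forward time.

For $\lambda>0$ below the expansion rate, define along the geodesic flow
$$Q_0(u)=\int_{-\infty}^0e^{-2\lambda\tau}|u^+(\tau)|^2\,d\tau-\int_0^\infty e^{-2\lambda\tau}|u^0(\tau)|^2\,d\tau.$$
This form has signature $(1,3)$ and satisfies $Q_0'-2\lambda Q_0=|u^+|^2+|u^0|^2$.

Approximate it uniformly by a smooth field of forms, and average over a short fixed time along the flow. The derivative of this average depends continuously on the form in the uniform norm. We thus obtain a smooth $Q_0$ of the same signature and two numbers $0<\lambda_1<\lambda_2$ such that
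$$Q_0'-2\lambda Q_0\ge c|u|^2,\qquad\lambda=\lambda_1,\lambda_2.\tag{15}$$
This inequality persists near the unit level and for $C^1$-close vector fields. For small $\varrho$, one form therefore serves all realizations in $\mathcal G_E$.

*The full tangent space.* To a deviation vector $w$ associate
$$u_1=\delta\mathcal K,\quad u_2=\delta N,\quad u_3=(\delta x,\delta p_x),\quad u_4=(\delta r,\delta p_r),\quad u_5=\big(\delta\psi,(\delta\zeta_\nu)_{\text{non-rotor}},\delta X^\perp\big).$$
These quantities are redundant, but their joint norm is equivalent to $\|w\|$ within factors $E^{\pm C_*}$.

Up to errors $O(E^{M-A-C_*})\|w\|$, the variational equations are triangular. Each $u_m$ is forced only by the $u_{m'}$ with $m'<m$, with coefficients at most $E^{-C_*}$. Indeed:

- $\mathcal K$ is conserved by (6).
- $N$ is conserved by (13), and a change of $\mathcal K$ perturbs that system by $O(E^{-C_*}|\mathcal K|)$.
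- The field for $(x,p_x)$ in (13) depends only on $(x,p_x,N)$.
- The pair $(r,p_r)$ rotates with a frequency depending on the same variables.
- The frequencies of $\psi$ and of the non-rotor modes depend only on $(P,\theta,\mathcal K)$, and $X^\perp$ evolves isometrically.

For $m\ne3$, the unforced evolution preserves $|u_m|$.

Take $\varepsilon=E^{C_*+1}$ and put $\tilde u_m=\varepsilon^{m-3}u_m$. In these variables all forcing coefficients are $O(E)$. By the choice of $M$, so are the errors. By (14) and (15), the form
$$Q(w)=Q_0(u_3)-\sum_{m\ne3}|\tilde u_m|^2$$
satisfies, along the true orbit of (1),
$$\frac{dQ}{d\tau}-2\lambda Q\ge c\sum_m|\tilde u_m|^2\ge E^{C_*}\|w\|^2,\qquad\lambda=\lambda_1,\lambda_2.\tag{16}$$
Also $|Q(w)|\le E^{-C_*}\|w\|^2$.

*Proof of the Theorem.* Choose a unit initial vector $w^*$ for which only $u_3$ is nonzero, with $Q_0(u_3)\ge c|u_3|^2$. It is supported in $[-R,R]$. By (16),
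$$\|w^*(t)\|\ge E^{C_*}e^{\lambda_2\tau}.\tag{17}$$

At the final time, $Q\le0$ on a closed hyperplane. Let $\mathcal F$ be its preimage at time zero. For $w(0)\in\mathcal F$, the function $e^{-2\lambda_1\tau}Q$ increases and remains nonpositive. Integrating (16) gives
$$\int e^{-2\lambda_1\tau}\|w\|^2\,d\tau\le E^{-C_*}\|w(0)\|^2.$$
The norm $\|w\|$ changes by a bounded factor over a unit interval of $t$. Therefore
$$\|w(t)\|\le E^{-C_*}e^{\lambda_1\tau}\|w(0)\|\qquad\text{for }w(0)\in\mathcal F.\tag{18}$$

Decompose a general initial vector as $w(0)=\beta w^*+w^{\mathcal F}$ with $w^{\mathcal F}\in\mathcal F$. The form $Q$ is positive on a ball of radius $E^{C_*}$ about $w^*$, so $|\beta|\le E^{-C_*}\|w(0)\|$. For our random vectors, $\beta$ is Gaussian with variance at least $2^{-R}\ge E^C$. With probability at least $1-E$, both initial vectors thus have $|\beta|\ge E^C$ and norm at most $1/E$.

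For $t\ge E^{-1-\vartheta}$ we have $\tau\ge1/\sigma\gg\ln(1/E)$. Then (17) and (18) give
$$\|w(t)\|\ge E^Ce^{\lambda_2\tau}\|w(0)\|,\qquad\mathrm{GALI}_2(t)\le E^{-C}e^{-(\lambda_2-\lambda_1)\tau}.\tag{19}$$
Since $E^{1+\vartheta}t=\sigma\tau$, this proves (b) and the lower bound in (a).

For the upper bound, the harmonic energy of $w$ has derivative $-3E\sum q_i^2\delta q_i\delta p_i$. The rescaled $q_i$ are bounded by energy conservation. Hence $\Lambda(t)\le C_W(E+1/t)$ for every realization.

It remains to bound $\xi^D$. By (16) and (19),
$$\int_0^\tau\|w\|^2\,d\tau'\le E^{-C_*}\big(\|w(t)\|^2+e^{2\lambda_1\tau}\|w(0)\|^2\big)\le2E^{-C_*}\|w(t)\|^2.$$
The Cauchy–Schwarz inequality then yields
$$\|\delta X^\perp(t)\|\le C\|w(0)\|+\tilde O(E^M)\int_0^t\|w\|\,dt'\le E^{M/2}\|w(t)\|.$$
Outside the box $w$ coincides with $\delta X^\perp$, which completes (c). ∎

*Proof of the Corollary.* Suppose a unit vector supported in $[-R',R']$ is stretched to length $s$ by the tangent flow. Projecting $w(t)$ on its image gives a Gaussian of standard deviation at least $2^{-R'/2}s$. The average of $t\Lambda(t)$ over $w(0)$ is therefore at least $\ln s-R'-C$.

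For any realization, symplecticity implies that one of the two coordinate vectors at site $0$ has $s\ge1$. This gives the lower bound $-C/t$ for the average of $\Lambda(t)$. On $\mathcal G_E$, (17) gives the lower bound $E^{1+\vartheta}$. Hence
$$\langle\Lambda(t)\rangle\ge E^{31+\vartheta}-C/t\ge E^{32}\qquad\text{for }E^{-33}\le t\le E^{-A}.$$

For random $E$, fix $0<a<1/34$ and take $A=2/a$. For large $t$, this bound applies to all $E\in[t^{-a},2t^{-a}]$. The full average is thus at least $t^{-(32+m)a}-C/t$, and $a$ is arbitrarily small. ∎

## References

- [A58] P. W. Anderson, Phys. Rev. 109 (1958) 1492.
- [AW15] M. Aizenman, S. Warzel, *Random Operators*, AMS (2015), Ch. 12.
- [B11] D. M. Basko, Ann. Phys. 326 (2011) 1577.
- [B12] D. M. Basko, Phys. Rev. E 86 (2012) 036202.
- [BCR98] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer (1998).
- [CSZ21] H. Cong, Y. Shi, Z. Zhang, J. Stat. Phys. 182 (2021) 10.
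- [DGHH25] W. De Roeck, L. Giacomin, A. Hannani, F. Huveneers, arXiv:2502.02344.
- [DHP23] W. De Roeck, F. Huveneers, O. A. Prośniak, arXiv:2308.11243.
- [E73] P. Eberlein, J. Differential Geom. 8 (1973) 437.
- [FKS09] S. Flach, D. O. Krimer, Ch. Skokos, Phys. Rev. Lett. 102 (2009) 024101.
- [FSW86] J. Fröhlich, T. Spencer, C. E. Wayne, J. Stat. Phys. 42 (1986) 247.
- [GL02] V. Gelfreich, L. Lerman, Nonlinearity 15 (2002) 447.
- [HM03] T. J. Hunt, R. S. MacKay, Nonlinearity 16 (2003) 1499.
- [ILF11] M. V. Ivanchenko, T. V. Laptyeva, S. Flach, Phys. Rev. Lett. 107 (2011) 240602.
- [K11] F. Klopp, Commun. Math. Phys. 303 (2011) 233.
- [K17] S. P. Kuznetsov, arXiv:1708.04493.
- [KS80] H. Kunz, B. Souillard, Commun. Math. Phys. 78 (1980) 201.
- [L80] J. Lewowicz, J. Differential Equations 38 (1980) 192.
- [MSWZ26] L. Mi, Y. Sun, P. Wang, J. Zhao, arXiv:2612.26818.
- [N84] A. I. Neishtadt, J. Appl. Math. Mech. 48 (1984) 133.
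- [O26] OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026), github.com/openai/math.
- [PF11] A. Pikovsky, S. Fishman, Phys. Rev. E 83 (2011) 025201.
- [S23] H. Skokos, arXiv:2311.04794.
- [SBA07] Ch. Skokos, T. Bountis, Ch. Antonopoulos, Physica D 231 (2007) 30.
- [SGF13] Ch. Skokos, I. Gkolias, S. Flach, Phys. Rev. Lett. 111 (2013) 064101.
- [Sl26] S. Slijepčević, arXiv:2611.09361.
- [SMS18] B. Senyange, B. Many Manda, Ch. Skokos, Phys. Rev. E 98 (2018) 052229.
- [SS22] B. Senyange, Ch. Skokos, Physica D 432 (2022) 133154.
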